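\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem,hyperref}
\usepackage[noadjust]{cite}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Ord}{\mathrm{Ord}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title{Characterizations of rank-into-rank embeddings\\ by cardinal preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show in ZFC that if the target of an elementary embedding $j\colon V\to M$ has the correct cardinals below the supremum $\lambda$ of the critical sequence of $j$, then $V_\lambda\subseteq M$. Cardinal preservation up to $\lambda$ therefore characterizes the axiom I2. Goldberg proved this from the Ultrapower Axiom, while in ZFC the known lower bound for such embeddings was a strongly compact cardinal. We also prove the corresponding result for I3 and, as a corollary, characterize I3 by the existence of elementary extensions in the H\"artig quantifier logic $\bL(I)$.
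\end{abstract}

\tableofcontents

\section{Introduction}

The strength of an elementary embedding $j\colon V\to M$ is usually measured by which sets $M$ contains. If $\lambda$ is the supremum of the critical sequence of $j$, then $V_{\lambda+1}\subseteq M$ is impossible by Kunen's theorem (cf.\ \cite{Kun}), and the requirement $V_\lambda\subseteq M$ is the rank-into-rank axiom I2. Caicedo \cite{Cai} suggested asking instead that $M$ have the same \emph{cardinals} as $V$. Goldberg showed that agreement on all cardinals is impossible if there is a proper class of strongly compact cardinals (cf.\ \cite[Theorem 6.6]{GolComb}), and Goldberg and Thei \cite{GT} refuted cardinal preserving embeddings in the opposite direction, from an inner model into $V$.

We are concerned with agreement on the cardinals below $\lambda$. This follows from I2, and the problem is to determine how much weaker it is. Under the Ultrapower Axiom, Goldberg proved that it is not weaker at all: it implies $V_\lambda\subseteq M$ (cf.\ \cite[Section 8.4]{GolUA} and \cite[Section 1.6]{GolComb}). Far less was known in ZFC. Building on ideas of Caicedo and Woodin, Goldberg \cite{GolNote} showed that such an $M$ is correct about cofinalities and the continuum function below $\lambda$, and that $\crit(j)$ is strongly compact in a rank initial segment of $V$. He asked whether the critical point of a cardinal preserving embedding can be the least measurable cardinal. There is some reason to expect a gap between the two kinds of correctness, as the \emph{cardinal correct extendible} cardinals of Gitman and Osinski \cite{GO} need not be extendible (cf.\ \cite{GOP}).

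We will show that there is no gap at $\lambda$. In ZFC, every embedding that is cardinal preserving up to $\lambda$ satisfies $V_\lambda\subseteq M$ (cf.\ Section \ref{sec:main}). In particular, its critical point is $n$-huge for every $n$. The proof only uses $j\restriction V_\lambda$, and so it characterizes I3 as well.

Most of the work goes into showing that $M$ contains every bounded $\omega$-sequence of ordinals below $\lambda$ (cf.\ Section \ref{sec:closure}). The idea is to study the factor maps $k\colon P\to M$ from the ultrapowers $P$ derived from $j$ (cf.\ Section \ref{sec:factors}). While $j$ moves every ordinal between its critical point and $\lambda$, we can choose $k$ to fix any finitely many prescribed cardinals. If $M$ omits an $\omega$-sequence, all of these maps are nontrivial. We use them once to construct many sequences of functions with good points in the sense of pcf theory, and once more to refute the image of this statement in a suitable $P$. The plan of first producing good scales and then contradicting them by elementarity is also that of \cite{GT}. Once $M$ has the $\omega$-sequences, it can read off the restrictions of $j$ from the cofinalities of an exact upper bound.

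Finally, cardinal correctness is expressible in the logic $\bL(I)$ with the H\"artig quantifier. This yields a characterization of I3 by a model-theoretic property of that logic (cf.\ Section \ref{sec:haertig}).

\section{Preliminaries}

\subsection{Large cardinals}

The \emph{critical sequence} of an elementary embedding $j$ is given by $\kappa_0=\crit(j)$ and $\kappa_{n+1}=j(\kappa_n)$, and we denote its supremum by $\kappa_\omega(j)$. The axiom I3 asserts that there is a nontrivial elementary embedding $j\colon V_\lambda\to V_\lambda$ with $\lambda=\kappa_\omega(j)$. In this situation, $V_\lambda$ satisfies ZFC and $\crit(j)$ is $n$-huge for all $n$. The axiom I2 asserts that there is a nontrivial elementary embedding $j\colon V\to M$ into a transitive class with $V_{\kappa_\omega(j)}\subseteq M$ (cf.\ \cite[Section 24]{Kan}).

A transitive set is \emph{cardinal correct} if all of its cardinals are cardinals. An embedding $j\colon V\to M$ is \emph{cardinal preserving up to $\lambda$} if all cardinals of $M$ below $\lambda$ are cardinals. Unless a model is indicated, cardinals, successors and cofinalities are computed in $V$.

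We need two classical results. The first combines theorems of Kunen and Prikry \cite{KP}, Ketonen \cite{Ket}, and Solovay \cite{Sol}. The hypothesis makes $\kappa$ strongly compact up to $\lambda$, so the Singular Cardinal Hypothesis holds between $\kappa$ and $\lambda$ (cf.\ \cite[Proposition 2.1 and Theorem 2.6]{GolNote}), and the bound follows by the usual induction (cf.\ \cite[Theorem 5.22]{Jech}).

\begin{fact}[Ketonen, Kunen, Prikry, Solovay]\label{fact:SCH}
Let $\kappa$ be measurable and $\lambda>\kappa$ a limit cardinal. If every successor cardinal in $(\kappa,\lambda)$ carries a uniform $\kappa$-complete ultrafilter, then $\mu^\theta\leq\mu^+\cdot 2^\theta$ for all cardinals $\mu\in[\kappa,\lambda)$ and $\theta$.
\end{fact}

Let $\lambda$ be a limit ordinal, $N$ transitive, and $e\colon V_\lambda\to N$ elementary. For an uncountable regular $\gamma<\lambda$, we follow \cite{GolNote} and write
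\[
t_e(\gamma)=\cof^N(\sup e[\gamma]).
\]

\begin{fact}[Ketonen {\cite{Ket}}, cf.\ {\cite[Theorem 2.3]{GolNote}}]\label{fact:Ketonen}
$t_e(\gamma)$ is the least $N$-cardinality of a set in $N$ covering $e[\gamma]$.
\end{fact}
\begin{proof}
Let $\sigma=\sup e[\gamma]$. Any cover of $e[\gamma]$ is unbounded in $\sigma$. Conversely, let $C\in N$ be a club in $\sigma$ of order type $t_e(\gamma)$, and split the ordinals of cofinality $\omega$ below $\gamma$ into disjoint stationary sets $S=(S_\alpha\colon\alpha<\gamma)$. As $e$ is continuous at ordinals of cofinality $\omega$, each $e[S_\alpha]$ meets $C$. So $\{\alpha\colon e(S)_\alpha\cap C\neq\emptyset\}$ covers $e[\gamma]$, and it has size at most $t_e(\gamma)$ in $N$.
\end{proof}

Note that $t_e(\gamma)$ has true cofinality $\gamma$. Hence $t_e(\gamma)\geq\gamma$, and by Fact \ref{fact:Ketonen}, $t_e$ is strictly increasing.

\subsection{Exact upper bounds and good points}

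Let $J$ be a proper ideal on a set $D$. For $f,g\colon D\to\Ord$, we write $f<_Jg$ if $f(c)<g(c)$ for all $c$ outside a set in $J$. A \emph{scale} in a product of ordinals is a $<_J$-increasing cofinal sequence. A function $h$ is an \emph{exact upper bound} of a $<_J$-increasing sequence $(f_\xi\colon\xi<\sigma)$ if $f_\xi<_Jh$ for all $\xi$, and every $u<_Jh$ satisfies $u<_Jf_\xi$ for some $\xi$.

If $D$ is a regular cardinal $\rho$ and $J$ is the ideal of bounded sets, we write $<^*$ for $<_J$. A limit ordinal $\zeta\leq\sigma$ is then \emph{good} for $(f_\xi\colon\xi<\sigma)$ if there are an unbounded $A\subseteq\zeta$ and $b<\rho$ such that
\[
f_\xi(c)<f_{\xi'}(c)\quad\text{whenever $\xi<\xi'$ are in $A$ and $b\leq c<\rho$.}
\]

\begin{fact}[Shelah {\cite{She}}, cf.\ {\cite[Lemma 24.10]{Jech}} and {\cite[Section 3]{Eis}}]\label{fact:eub}
Let $(f_\xi\colon\xi<\sigma)$ be a $<_J$-increasing sequence of functions on an infinite set $D$, where $\cof(\sigma)>2^{|D|}$.
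\begin{enumerate}
\item[(a)] The sequence has an exact upper bound $h$.
\item[(b)] If $J$ is the bounded ideal on a regular cardinal and $\cof(h(c))=\cof(\sigma)$ for all sufficiently large $c$, then $\sigma$ is good.
\end{enumerate}
\end{fact}

For a singular cardinal $\mu$, a \emph{$\mu$-tower} is a $<^*$-increasing sequence $(f_\xi\colon\xi<\mu^+)$ of functions from $\cof(\mu)$ to $\mu$. A diagonalization shows that $\mu$-towers always exist. We will use a variant of the good sequences of Magidor and V\"a\"an\"anen \cite{MV}, in which goodness is only required on an interval of cofinalities.

\begin{definition}
Let $\eta$ be a limit cardinal. A singular cardinal $\mu>\eta$ is \emph{$\eta$-good} if there are a $\mu$-tower $f$, a club $E\subseteq\mu^+$, and $\nu<\eta$ such that every $\zeta\in E$ with $\nu<\cof(\zeta)<\eta$ is good for $f$.
\end{definition}

\section{Ultrapower factors of cardinal preserving embeddings}\label{sec:factors}

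From here up to Theorem \ref{thm:main}, we fix an elementary embedding
\[
j\colon V_\lambda\to M
\]
with critical point $\kappa$, where $\lambda=\kappa_\omega(j)$ and $M$ is a cardinal correct transitive set with $M\cap\Ord=\lambda$. We do not assume that $V_\lambda$ satisfies ZFC. The theorems of ZFC that we apply inside $M$ and its elementary submodels, such as Fact \ref{fact:eub}, hold in $V_\lambda$ and transfer by elementarity.

As usual, $\kappa$ is measurable, $V_{\kappa+1}\subseteq M\subseteq V_\lambda$, and $j$ moves every ordinal in $[\kappa,\lambda)$. The cardinal $\kappa$ is the $\kappa$-th fixed point of the $\aleph$-function. Since $M$ is cardinal correct, this property passes from each $\kappa_n$ to $\kappa_{n+1}$. So $\lambda$ is closed under the $\aleph$-function and under the enumeration of its fixed points.

If $\gamma\in(\kappa,\lambda)$ is a successor cardinal, then $j(\gamma)$ is a larger successor cardinal. Thus $\sup j[\gamma]<j(\gamma)$, and the ultrafilter on $\gamma$ derived using $\sup j[\gamma]$ is uniform and $\kappa$-complete. This is Caicedo's observation (cf.\ \cite[Proposition 2.1]{GolNote}). By Fact \ref{fact:SCH},
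\begin{equation}\label{eq:SCH}
\mu^\theta\leq\mu^+\cdot2^\theta\quad\text{for all cardinals $\mu\in[\kappa,\lambda)$ and $\theta$.}
\end{equation}

Every $a\in M$ belongs to some $j(x)$ and determines a $\kappa$-complete ultrafilter $U=\{y\subseteq x\colon a\in j(y)\}$. As $\cof(\lambda)=\omega$, every function from $x$ to $V_\lambda$ agrees modulo $U$ with an element of $V_\lambda$. Therefore
\[
H(a)=\{j(g)(a)\colon g\in V_\lambda\text{ is a function on }x\}
\]
is an elementary submodel of $M$, isomorphic to the ultrapower of $V_\lambda$ by $U$. We call the sets $H(a)$ \emph{hulls}. Any hull, together with finitely many further elements of $M$, is contained in a hull. A \emph{factor} is the inverse $k\colon P\to M$ of the transitive collapse of a hull. Given a factor, we always write
\[
i=k^{-1}\circ j\colon V_\lambda\to P
\]
for the ultrapower map. Then $P\cap\Ord=\lambda$, the map $k$ is the identity on $\kappa$, and we have the following standard properties of ultrapowers.
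\begin{enumerate}
\item[(F1)] $P$ contains every $\omega$-sequence of its elements whose ranks are bounded below $\lambda$. Hence $k$ is continuous at ordinals of cofinality $\omega$, and every bounded $\omega$-sequence of ordinals from a hull belongs to $M$.
\item[(F2)] If $\gamma<\lambda$ is uncountable and regular, then every bounded subset of $\lambda$ of size at most $\gamma$ is covered by a set in $P$ of $P$-cardinality at most $t_i(\gamma)$.
\end{enumerate}
To see (F2), write the given set as $\{[g_\xi]_U\colon\xi<\gamma\}$ with $g=(g_\xi\colon\xi<\gamma)\in V_\lambda$. If $A\in P$ and $i[\gamma]\subseteq A\subseteq i(\gamma)$, then $\{i(g)_\zeta([\mathrm{id}]_U)\colon\zeta\in A\}$ is a cover.

For embeddings defined on all of $V$, Lemmas \ref{lem:tight} and \ref{lem:cof} below are due to Goldberg (cf.\ \cite[Theorems 2.7 and 2.9]{GolNote} and their proofs). We include arguments because our $j$ is only defined on $V_\lambda$.

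\begin{lemma}\label{lem:tight}
$t_j(\gamma)=\gamma$ for every regular $\gamma\in[\kappa,\lambda)$.
\end{lemma}
\begin{proof}
First note that for any factor $k$ and any uncountable regular $\theta<\lambda$,
\begin{equation}\label{eq:seed}
\sup j[\theta]\in\ran(k)\quad\text{implies}\quad k(t_i(\theta))=t_j(\theta).
\end{equation}
Indeed, $k(\alpha)<j(\xi)$ holds iff $\alpha<i(\xi)$, so the preimage of $\sup j[\theta]$ under $k$ is $\sup i[\theta]$.

Let $\mu=\gamma^{+\omega}$ and take a factor $k\colon P\to M$ with $\sup j[\mu^+]\in\ran(k)$. Let $\nu=\sup_nt_i(\gamma^{+n})$. Then $\nu<t_i(\mu^+)$, as $t_i$ is increasing and $t_i(\mu^+)$ has uncountable cofinality. By (F1), there is a cover $A\in P$ of $i[\mu]$ with $|A|^P=\nu$. If $g\colon\mu^+\to{}^\omega\mu$ is injective, then $\{\zeta\colon i(g)(\zeta)\in{}^\omega A\}$ covers $i[\mu^+]$. So in $P$ there is an injection of $t_i(\mu^+)$ into ${}^\omega\nu$. Applying $k$ and using (\ref{eq:SCH}), (\ref{eq:seed}), and cardinal correctness, we get
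\[
k(\nu)<t_j(\mu^+)\leq k(\nu)^\omega\leq k(\nu)^+.
\]
Hence $t_j(\mu^+)$ is a successor cardinal, and so it equals its cofinality $\mu^+$. Now $t_j(\gamma)$ is a cardinal of cofinality $\gamma$ in $[\gamma,\gamma^{+\omega}]$, so it is $\gamma$.
\end{proof}

\begin{definition}
Let $\eta\in(\kappa,\lambda)$ be a limit cardinal. A factor $k$ is \emph{tight at $\eta$} if $\sup j[\eta^+]\in\ran(k)$.
\end{definition}

For any finitely many such cardinals, there is a factor that is tight at all of them.

\begin{lemma}\label{lem:fix}
Let $k\colon P\to M$ be tight at $\eta$. Then $k(\eta)=\eta$, and every bounded subset of $\lambda$ of size $<\eta$ is covered by a set in $P$ of $P$-cardinality $<\eta$. In particular, $\cof(\alpha)<\eta$ implies $\cof^P(\alpha)<\eta$ for $\alpha<\lambda$.
\end{lemma}
\begin{proof}
By (\ref{eq:seed}) and Lemma \ref{lem:tight}, $\eta^+\leq t_i(\eta^+)\leq k(t_i(\eta^+))=\eta^+$. So $t_i(\eta^+)=\eta^+=k(\eta^+)$. As $k$ sends cardinals of $P$ to cardinals, it follows that $k(\eta)=\eta$ and that $P$ has no cardinals in $(\eta,\eta^+)$. For an uncountable regular $\gamma<\eta$, we therefore have $t_i(\gamma)<t_i(\gamma^+)\leq\eta$. Now apply (F2).
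\end{proof}

\begin{lemma}\label{lem:cof}
$M$ computes cofinalities correctly, and $\lambda$ is a strong limit cardinal.
\end{lemma}
\begin{proof}
Let $\eta\in(\kappa,\lambda)$ be a singular cardinal and let $k\colon P\to M$ be tight at $\eta$. By Lemma \ref{lem:fix}, $\eta$ is singular in $P$, and so $\eta=k(\eta)$ is singular in $M$. As $V_{\kappa+1}\subseteq M$, this shows that all regular cardinals of $M$ are regular, which gives the first assertion.

Suppose $\gamma<\lambda$ is the least cardinal with $2^\gamma\geq\lambda$, say $\kappa_n\leq\gamma<\kappa_{n+1}$. In $M$, $j(\gamma)$ is the least cardinal whose power set does not inject into an ordinal. Since $\gamma^+<\kappa_{n+1}\leq j(\gamma)$, the set $\mathcal P(\gamma^+)\cap M$ has size $<\lambda$. By Lemma \ref{lem:tight}, there is a cover $A\in M$ of $j[\gamma^+]$ with $|A|^M=\gamma^+$. Then $x\mapsto j(x)\cap A$ injects $\mathcal P(\gamma^+)$ into $\mathcal P(A)\cap M$. So $2^{\gamma^+}<\lambda$, a contradiction.
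\end{proof}

In particular, cardinal exponentiation is total in $M$ and in each $P$, and $(\mu^\theta)^M\leq\mu^\theta$ by cardinal correctness. We will use this and Lemma \ref{lem:cof} without further mention. We do not know at this point that the models $P$ are cardinal correct, but they do compute enough successors correctly.

\begin{lemma}\label{lem:succ}
Let $k\colon P\to M$ be a factor and $\mu\in(\kappa,\lambda)$ a singular cardinal.
\begin{enumerate}
\item[(a)] If $\cof(\mu)=\omega$, then $(\mu^\omega)^P=(\mu^+)^P=\mu^+$.
\item[(b)] If $k$ is tight at $\tau$, $\cof(\mu)<\tau$, and $\mu>2^\tau$, then $(\mu^+)^P=\mu^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $M$ satisfies $k(\mu)^\omega\leq k(\mu)^+$ by (\ref{eq:SCH}), so $P$ satisfies $\mu^\omega\leq\mu^+$. By (F1), $P$ contains all of ${}^\omega\mu$, and this set has size $>\mu$.

For (b), $M$ satisfies $k(\mu)^\tau\leq k(\mu)^+$ by (\ref{eq:SCH}). As $k(\tau)=\tau$, $P$ satisfies $\mu^\tau\leq\mu^+$. By Lemma \ref{lem:fix}, every subset of $\mu$ of size $\cof(\mu)$ is contained in a member of $([\mu]^{\leq\tau})^P$. Hence $\mu<\mu^{\cof(\mu)}\leq|(\mu^+)^P|\cdot2^\tau$, and so $|(\mu^+)^P|>\mu$.
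\end{proof}

The next lemma is Zapletal's proof of Kunen's theorem \cite{Zap}, applied to $k$.

\begin{lemma}\label{lem:scale}
Let $k\colon P\to M$ be a factor, and let $(\theta_n\colon n<\omega)$ be a strictly increasing sequence of regular cardinals of $P$ above $\kappa$ whose supremum is a cardinal $\mu<\lambda$.
\begin{enumerate}
\item[(a)] $P$ contains a scale of length $\mu^+$ in $(\prod_n\theta_n,<^*)$, where the product is computed in $V$.
\item[(b)] If $k(\mu)=\mu$, then no $y\in M$ satisfies $\sup k[\theta_n]\leq y(n)<k(\theta_n)$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F1), the product is the same in $P$ and $V$. In $P$, it has size $(\mu^+)^P=\mu^+$ by Lemma \ref{lem:succ}(a), and any $\mu$ of its elements have an upper bound. So we can build a scale $g=(g_\xi\colon\xi<\mu^+)$ by recursion in $P$.

If $k(\mu)=\mu$, then $M$ thinks that $k(g)$ is a scale of length $\mu^+$ in $\prod_nk(\theta_n)$. For any $y\in M$ in this product, there is thus $\xi<\mu^+$ with $y<^*k(g)_{k(\xi)}=k\circ g_\xi$. Then $y(n)<\sup k[\theta_n]$ for almost all $n$.
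\end{proof}

Let $k\colon P\to M$ be a factor and $X\supseteq\ran(k)$ a hull. We say that $X$ \emph{splits} a regular cardinal $\theta$ of $P$ if $X$ has an element in $[\sup k[\theta],k(\theta))$. This is a form of decomposability, and the following is an analogue of Lipparini's theorem on decomposable ultrafilters and possible cofinalities \cite[Theorem 2.1]{Lip}.

\begin{lemma}\label{lem:split}
Let $k\colon P\to M$ be a factor, $X\supseteq\ran(k)$ a hull, and $\eta\in(\kappa,\lambda)$ a limit cardinal with $k[\eta]\subseteq\eta$. Then the set of $\theta<\eta$ split by $X$ is bounded in $\eta$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a cardinal $\mu\in(\kappa,\eta]$ of cofinality $\omega$ which is closed under $k$ and is a limit of ordinals split by $X$. Indeed, we can take $\mu=\eta$ if $\cof(\eta)=\omega$, and otherwise we intersect three clubs in $\eta$. By (F1), $k(\mu)=\mu$. Choose split $\theta_n>\kappa$ increasing to $\mu$, with witnesses $y(n)\in X$. Then $y\in M$ by (F1), contradicting Lemma \ref{lem:scale}(b).
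\end{proof}

\section{Good sequences and closure under countable sequences}\label{sec:closure}

In \cite{GT}, a cardinal preserving embedding into $V$ is shown both to produce and to exclude good scales at cardinals of cofinality $\omega$. That cofinality is of no use to us, as $\kappa$ is strongly compact up to $\lambda$ and so there are no such scales between $\kappa$ and $\lambda$ (cf.\ \cite{BM}). We will work at uncountable cofinalities, and with the factors in place of $j$, to prove the following.

\begin{theorem}\label{thm:closure}
${}^\omega\alpha\subseteq M$ for every $\alpha<\lambda$.
\end{theorem}

We first check that goodness passes down from $V$ to $M$.

\begin{lemma}\label{lem:down}
Let $\rho$ be regular and let $(f_\xi\colon\xi<\sigma)\in M$ be a $<^*$-increasing sequence of functions on $\rho$. Suppose $\cof(\sigma)=\mu^+$ for a cardinal $\mu\geq2^\rho$. If $\sigma$ is good in $V$, then it is good in $M$.
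\end{lemma}
\begin{proof}
By Fact \ref{fact:eub}(a), there is $h\in M$ which is an exact upper bound in the sense of $M$. By Fact \ref{fact:eub}(b), it is enough to show that $\cof(h(c))=\mu^+$ for all sufficiently large $c$. Let $A$ and $b$ witness goodness in $V$. Shrinking $A$ and increasing $b$, we may assume that $A$ has order type $\mu^+$ and that $f_\xi(c)<h(c)$ for all $\xi\in A$ and $c\geq b$.

Suppose $B=\{c\geq b\colon\cof(h(c))\leq\mu\}$ is unbounded in $\rho$. In $M$, choose cofinal sets $s_c\subseteq h(c)$ of size at most $\mu$ for $c\in B$. For $\xi\in A$, let $u_\xi(c)=\min(s_c\setminus f_\xi(c))$ if $c\in B$, and $u_\xi(c)=0$ otherwise. Each $u_\xi$ belongs to $M$, and $u_\xi<^*h$. For every $c$, the value $u_\xi(c)$ is nondecreasing in $\xi\in A$ and ranges over at most $\mu$ ordinals. As $\rho<\mu^+$, the functions $u_\xi$ are therefore equal to a single $u$ on a tail of $A$. Then $f_\xi\leq u$ on $B$ for all $\xi\in A$, contradicting exactness.

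Suppose $B'=\{c\geq b\colon\cof(h(c))>\mu^+\}$ is unbounded in $\rho$. Let $C\in M$ be cofinal in $\sigma$ and of size $\mu^+$. For $c\in B'$, let
\[
u(c)=\sup\big(\{f_\xi(c)\colon\xi\in C\}\cap h(c)\big),
\]
and let $u(c)=0$ otherwise. Then $u\in M$ and $u<^*h$, but $u<^*f_\xi$ fails for all $\xi\in C$. This again contradicts exactness.
\end{proof}

For the rest of this section, assume that Theorem \ref{thm:closure} fails, and let $\delta<\lambda$ be least with ${}^\omega\delta\not\subseteq M$. By minimality, $\delta$ is a cardinal of $M$, hence a cardinal, and $\cof(\delta)=\omega$. As $V_{\kappa+1}\subseteq M$, we have $\delta>\kappa$.

\begin{lemma}\label{lem:move}
Let $k\colon P\to M$ be tight at $\delta$. Then $k$ has a critical point below $\delta$. If $\mu<\lambda$ and $\crit(k)\leq\cof(\mu)<\delta$, then $k$ moves both $\cof^P(\mu)$ and $\mu$.
\end{lemma}
\begin{proof}
By (F1), ${}^\omega\delta\subseteq P$. If $k$ were the identity on $\delta$, it would fix all of these sequences, and they would belong to $M$. So $\kappa\leq\crit(k)<\delta$.

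Suppose $k$ has a fixed point in $[\crit(k),\delta)$. Let $\theta_0=k(\crit(k))$ and $\theta_{n+1}=k(\theta_n)$. As $\crit(k)$ is regular in $P$, and $k$ sends regular cardinals of $P$ to regular cardinals, the $\theta_n$ form a strictly increasing sequence of regular cardinals. Their supremum is fixed by $k$, and it is below $\delta$ by assumption. By regularity, $y(n)=\sup k[\theta_n]$ is below $k(\theta_n)$, and $y\in M$ by minimality of $\delta$. This contradicts Lemma \ref{lem:scale}(b).

Now let $\rho=\cof^P(\mu)$. By Lemma \ref{lem:fix}, $\crit(k)\leq\rho<\delta$, so $k(\rho)>\rho$. Finally, $\cof(k(\mu))=k(\rho)>\cof(\mu)$, so $k(\mu)\neq\mu$.
\end{proof}

The conclusion of the next lemma mentions neither $j$ nor $M$. It is a first-order assertion about $\delta$ in $V_\lambda$.

\begin{lemma}\label{lem:good}
Let $\eta<\Theta<\lambda$ be limit cardinals with $\eta>2^\delta$ and $\cof(\Theta)>\delta$. Then there are $\beta<\delta$ and a club $D\subseteq\Theta$ such that every $\mu\in D$ with $\beta\leq\cof(\mu)<\delta$ is an $\eta$-good singular cardinal.
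\end{lemma}
\begin{proof}
Let $k\colon P\to M$ be tight at $\delta$, $\eta$, and $\Theta$, so that $k$ fixes these cardinals. Let $\beta=\crit(k)$, and let $D$ be the club of limit cardinals in $(\eta,\Theta)$. Fix $\mu\in D$ with $\beta\leq\cof(\mu)<\delta$, and let $\rho=\cof^P(\mu)$. By Lemmas \ref{lem:fix}, \ref{lem:succ}(b), and \ref{lem:move},
\[
\rho<k(\rho)<\delta,\qquad\mu<k(\mu),\qquad(\mu^+)^P=\mu^+.
\]
Let $f=(f_\xi\colon\xi<\mu^+)\in P$ be a $\mu$-tower in the sense of $P$. As $k(\rho)$ and $k(\mu^+)=k(\mu)^+$ are regular, we have $\sup k[\rho]<k(\rho)$ and $\sigma=\sup k[\mu^+]<k(\mu^+)$. For $\xi<\xi'<\mu^+$, elementarity gives
\[
k(f_\xi)(c)<k(f_{\xi'})(c)\quad\text{whenever }\sup k[\rho]\leq c<k(\rho).
\]
Thus $k[\mu^+]$ witnesses in $V$ that $\sigma$ is good for $k(f)$. By Lemma \ref{lem:down}, $\sigma$ is good for $k(f)$ in $M$.

Take a hull $X\supseteq\ran(k)\cup\{\sigma\}$ and an unbounded $A\subseteq\sigma$ in $X$ witnessing goodness. By Lemma \ref{lem:split}, there is $\nu<\eta$ such that $X$ splits nothing in $(\nu,\eta)$. Let $E$ be the club of all limit $\zeta<\mu^+$ for which $\sup k[\zeta]$ is a limit point of $A$.

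\begin{claim}
Every $\zeta\in E$ with $\nu<\cof(\zeta)<\eta$ is good for $f$ in $P$.
\end{claim}

To see this, let $\theta=\cof^P(\zeta)$ and let $e\colon\theta\to\zeta$ be an increasing cofinal map in $P$. By Lemma \ref{lem:fix}, $\nu<\theta<\eta$, so $X$ does not split $\theta$. Given $x\in X\cap k(\zeta)$, the least $t$ with $x<k(e)(t)$ lies in $X\cap k(\theta)$. So $t<k(t')$ for some $t'<\theta$, and $x<k(e(t'))$. This shows $X\cap k(\zeta)\subseteq\sup k[\zeta]$. The ordinal $\sup(A\cap k(\zeta))$ belongs to $X$, and it is at least $\sup k[\zeta]$ because $\zeta\in E$. Hence it equals $k(\zeta)$. So $A\cap k(\zeta)$ witnesses in $M$ that $k(\zeta)$ is good for $k(f)$, and the claim follows by elementarity.

Finally, restrict all $f_\xi$ to a cofinal subset of $\rho$ of order type $\cof(\rho)=\cof(\mu)$. After reindexing, this is a $\mu$-tower in $V$ for which the points in the claim remain good. So $\mu$ is $\eta$-good.
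\end{proof}

We now show that Lemma \ref{lem:good} cannot hold in all of the models $P$. The interleaving at the end is the one used to refute good scales above supercompact and strongly compact cardinals (cf.\ \cite{MV,BM,GT}).

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Let $\tau=j(\delta)$. This is a cardinal of cofinality $\omega$ above $\delta$. Let $\Theta\in(2^\tau,\lambda)$ be a limit of $\aleph$-fixed points with $\cof(\Theta)=\delta^+$, and let $k\colon P\to M$ be tight at $\delta$, $\tau$, and $\Theta$. Then $k(i(\delta))=\tau=k(\tau)$, so $i(\delta)=\tau$. By elementarity of $i$, Lemma \ref{lem:good} holds in $P$ with $\tau$ in place of $\delta$.

Since $k(\Theta)=\Theta$, the $\aleph$-fixed points closed under $k$ form a club in $\Theta$. Choose $\eta>2^\tau$ in this club with $\crit(k)\leq\cof(\eta)<\delta$. By Lemma \ref{lem:move}, $k(\eta)>\eta$. All cardinals below $\lambda$ are cardinals of $P$, so $\eta$ is an $\aleph$-fixed point in $P$. Hence $k(\eta)$ is an $\aleph$-fixed point in $M$, and so in $V$. Letting $\Omega=\aleph_{\eta+\tau^+}$, we obtain
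\begin{equation}\label{eq:jump}
k[\eta]\subseteq\eta<\Omega<k(\eta).
\end{equation}

In $P$, both $\eta$ and $\Omega$ are limit cardinals, and $\cof^P(\Omega)\geq\tau^+$. Moreover, $(2^\tau)^P\leq k((2^\tau)^P)=(2^\tau)^M<\eta$. So let $\beta<\tau$ and the club $D\subseteq\Omega$ be given by applying Lemma \ref{lem:good} in $P$ to $\eta$ and $\Omega$. As $\cof(\Omega)=\tau^+$, we can choose a strictly increasing sequence of true limit cardinals $\mu_n\in D$ above $\eta$ whose cofinalities lie in $[\beta,\tau)$ and converge to $\tau$. Let $\rho_n=\cof^P(\mu_n)$. By Lemma \ref{lem:fix}, $\cof(\mu_n)\leq\rho_n<\tau$. So each $\mu_n$ is $\eta$-good in $P$, and $(\mu_n^+)^P=\mu_n^+$ by Lemma \ref{lem:succ}(b).

Let $\mu_\omega=\sup_n\mu_n$, and note that $\mu_\omega^+<\Omega$. By Lemma \ref{lem:scale}(a), there is a scale $g=(g_\xi\colon\xi<\mu_\omega^+)\in P$ in $\prod_n\mu_n^+$. Let $\sigma=\sup k[\mu_\omega^+]$. Take a hull $X\supseteq\ran(k)\cup\{\sigma\}$ and a club $C\subseteq\sigma$ in $X$ of order type $\mu_\omega^+$. As $k$ is continuous at ordinals of cofinality $\omega$, the set $Y=k^{-1}[C]$ is unbounded in $\mu_\omega^+$. All sufficiently large $n$ have the following two properties.
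\begin{enumerate}
\item[(i)] $\{g_\xi(n)\colon\xi\in Y\}$ is unbounded in $\mu_n^+$.
\item[(ii)] $X$ does not split $\rho_n$.
\end{enumerate}
Indeed, if (i) failed for infinitely many $n$, the bounds would give a member of the product that is not dominated by any $g_\xi$ with $\xi\in Y$. And (ii) follows from Lemma \ref{lem:split} applied to $\tau$, since the $\rho_n$ converge to $\tau$.

Fix such an $n$, and write $\mu=\mu_n$ and $\rho=\rho_n$. Let $f$, $E$, and $\nu$ witness in $P$ that $\mu$ is $\eta$-good. Let $s=\sup k[\mu^+]$, and let $\zeta\leq k(\mu^+)$ be the least ordinal in $X$ with $\zeta\geq s$. For every set of ordinals $B\in X$, we have:
\begin{enumerate}
\item[(iii)] If $B\cap s$ is unbounded in $s$, then $\sup(B\cap\zeta)=\zeta$.
\item[(iv)] If $\sup(B\cap\zeta)=\zeta$, then $B\cap X\cap s$ is unbounded in $s$.
\end{enumerate}
Here (iii) holds because $\sup(B\cap\zeta)\in X$. For (iv), note that for each $\xi<\mu^+$ the ordinal $\min(B\setminus k(\xi))$ lies in $X\cap\zeta$, and $X\cap\zeta\subseteq s$.

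\begin{claim}
$\zeta$ is good for $k(f)$ in $M$.
\end{claim}

To prove the claim, consider $B=\{k(g)_\xi(n)\colon\xi\in C\}\in X$. It contains $k(g_\xi(n))$ for every $\xi\in Y$, so $B\cap s$ is unbounded in $s$ by (i). By (iii), $\zeta$ is a limit ordinal with $\cof(\zeta)\leq\mu_\omega^+$. Applying (iv) to a cofinal subset of $\zeta$ in $X$ of order type $\cof(\zeta)$, we get $\cof(\zeta)\geq\cof(s)=\mu^+$. With (\ref{eq:jump}), this yields
\[
k(\nu)<\eta<\cof(\zeta)<k(\eta).
\]
As $k(\mu^+)$ is a regular cardinal above $k(\eta)$, it follows that $\zeta<k(\mu^+)$. Further, $k(E)\cap s$ is unbounded in $s$, so $\zeta\in k(E)$ by (iii). The claim now follows from the choice of $f$, $E$, and $\nu$ by elementarity of $k$.

Let $A\subseteq\zeta$ and $b<k(\rho)$ be witnesses to the claim that belong to $X$. By (iv), and as $\cof(s)=\mu^+$, we can recursively choose increasing sequences of ordinals $a_\alpha\in A\cap X\cap s$ and $\xi_\alpha<\mu^+$ such that $a_\alpha<k(\xi_\alpha)<a_{\alpha+1}$ for all $\alpha<\mu^+$. For each $\alpha$, let $b_\alpha\geq b$ be least such that
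\[
k(f)_{a_\alpha}(c)<k(f_{\xi_\alpha})(c)<k(f)_{a_{\alpha+1}}(c)\quad\text{whenever }b_\alpha\leq c<k(\rho).
\]
Then $b_\alpha\in X\cap k(\rho)$, so by (ii) there is $c_\alpha<\rho$ with $b_\alpha\leq k(c_\alpha)$. There is a single $c$ such that $c_\alpha=c$ for $\mu^+$ many $\alpha$. If $\alpha<\alpha'$ are two of these, then
\[
k(f_{\xi_\alpha}(c))<k(f)_{a_{\alpha+1}}(k(c))\leq k(f)_{a_{\alpha'}}(k(c))<k(f_{\xi_{\alpha'}}(c)).
\]
So there are $\mu^+$ distinct ordinals of the form $f_{\xi_\alpha}(c)$. They are all below $\mu$, which is a contradiction.
\end{proof}

\section{Cardinal preservation and the axioms I3 and I2}\label{sec:main}

By Lemma \ref{lem:tight}, $M$ has small covers of the sets $j[\beta]$. We need it to contain these sets themselves. Solovay's method would recover $j[\beta]$ from a partition into stationary sets, but we do not know that $M$ is correct about stationarity. We will use cofinalities instead.

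\begin{lemma}\label{lem:decode}
$j\restriction\beta\in M$ for every cardinal $\beta\in[\kappa,\lambda)$.
\end{lemma}
\begin{proof}
Let $\eta=2^{j(\beta)}$ and $\mu=\eta^{+\beta\cdot\omega}<\lambda$. For $(n,\xi)\in\omega\times\beta$, let
\[
\theta_{n,\xi}=\eta^{+(\beta\cdot n+\xi+2)},
\]
and let $\Pi$ be the product of these regular cardinals. Call the sets $\{n\}\times\beta$ \emph{rows}, and let $J$ be the ideal of sets meeting only finitely many rows. We use the same terminology and notation for $\omega\times j(\beta)$.

Any fewer than $\mu$ elements of $\Pi$ have a $<_J$-upper bound in $\Pi$. As $\cof(\mu)=\omega$, so do any $\mu$ elements. By (\ref{eq:SCH}), $|\Pi|\leq\mu^\beta\leq\mu^+$. Hence there is a scale $f=(f_\alpha\colon\alpha<\mu^+)$ in $(\Pi,<_J)$. The ordinal $\sigma=\sup j[\mu^+]$ has cofinality $\mu^+>2^{j(\beta)}$. So by Fact \ref{fact:eub}(a), there is $h\in M$ which is an exact upper bound of $j(f)\restriction\sigma$ in the sense of $M$. In $V$, define
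\[
\chi(n,\zeta)=\sup\{j(a)(n,\zeta)\colon a\in\Pi\}\qquad\text{for }(n,\zeta)\in\omega\times j(\beta).
\]

\begin{claim}
$h$ and $\chi$ agree on all but finitely many rows.
\end{claim}

First suppose that for infinitely many $n$ there is $\zeta_n$ with $h(n,\zeta_n)<\chi(n,\zeta_n)$. For these $n$, choose $a_n\in\Pi$ with $h(n,\zeta_n)<j(a_n)(n,\zeta_n)$, and let $a\in\Pi$ agree with $a_n$ on row $n$. Then $j(a)$ agrees with $j(a_n)$ on row $n$, so $j(a)\not<_Jh$. But $a<_Jf_\alpha$ for some $\alpha$, and hence $j(a)<_Jj(f_\alpha)<_Jh$, a contradiction.

Now suppose that for infinitely many $n$ there is $\zeta_n$ with $\chi(n,\zeta_n)<h(n,\zeta_n)$. Let $u$ agree with $\chi$ at these points $(n,\zeta_n)$ and vanish elsewhere. By Theorem \ref{thm:closure}, $u\in M$. As $u<_Jh$, exactness gives $\alpha<\mu^+$ with $u<_Jj(f_\alpha)$. This contradicts the definition of $\chi$, and the claim is proved.

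Fix a row $n$ on which $h$ and $\chi$ agree, and let $\xi<\beta$. Then $\chi(n,j(\xi))=\sup j[\theta_{n,\xi}]$ has cofinality $\theta_{n,\xi}$. Let $\theta=\eta^{+(\beta\cdot n+\xi+1)}$ be the cardinal predecessor of $\theta_{n,\xi}$. If $\zeta<j(\xi)$, then $j(a)(n,\zeta)$ only depends on the restriction of $a$ to $\{n\}\times\xi$, and this restriction takes values below $\theta$. Since $\theta$ is a successor cardinal above $2^\beta$, (\ref{eq:SCH}) and Hausdorff's formula give $\theta^\beta=\theta$. So $\chi(n,\zeta)$ is a supremum of at most $\theta$ ordinals. Altogether,
\[
j(\xi)=\min\{\zeta<j(\beta)\colon\cof(h(n,\zeta))\geq\theta_{n,\xi}\}.
\]
As $M$ contains $h$ and is correct about cardinals and cofinalities, this defines $j\restriction\beta$ in $M$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a cardinal correct transitive set with $M\cap\Ord=\lambda$, and let $j\colon V_\lambda\to M$ be a nontrivial elementary embedding with $\kappa_\omega(j)=\lambda$. Then $M=V_\lambda$.
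\end{theorem}
\begin{proof}
If $\beta\in[\kappa,\lambda)$ is a cardinal and $x\subseteq\beta$, then $x=\{\xi<\beta\colon j(\xi)\in j(x)\}$ belongs to $M$ by Lemma \ref{lem:decode}. So $M$ contains all bounded subsets of $\lambda$. In particular, it is correct about inaccessibility, and by induction every $\kappa_n$ is inaccessible. Thus every element of $V_\lambda$ is coded by a well-founded relation on an ordinal below $\lambda$. This relation belongs to $M$, and so does its transitive collapse.
\end{proof}

\begin{corollary}\label{cor:I2}
Let $j\colon V\to M$ be a nontrivial elementary embedding into a transitive class and let $\lambda=\kappa_\omega(j)$. The following are equivalent:
\begin{enumerate}
\item[(1)] $j$ is cardinal preserving up to $\lambda$.
\item[(2)] $V_\lambda\subseteq M$, i.e., $j$ witnesses I2.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (2) implies (1). For the converse, note that $j(\lambda)=\lambda$ and apply Theorem \ref{thm:main} to $j\restriction V_\lambda\colon V_\lambda\to M\cap V_\lambda$.
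\end{proof}

So already under (1), $\crit(j)$ is $n$-huge for every $n$, and in particular it is not the least measurable cardinal.

Goldberg also considers \emph{weakly} cardinal preserving embeddings, which are only required to send cardinals to cardinals (cf.\ \cite[Definition 8.4.6]{GolUA}). This condition cannot replace (1).

\begin{proposition}
If I2 holds, then there is a nontrivial elementary embedding $j'\colon V\to M'$ which sends every cardinal below $\lambda=\kappa_\omega(j')$ to a cardinal, but $V_\lambda\not\subseteq M'$.
\end{proposition}
\begin{proof}
Let $j\colon V\to M$ witness I2, with $\kappa=\crit(j)$ and $\lambda=\kappa_\omega(j)$. Let $e\colon M\to M'$ be the ultrapower of $M$ by a normal measure $U$ on $\kappa$, and let $j'=e\circ j$. As $U\notin M'$, it suffices to show that $e$ fixes $j(\gamma)$ for every cardinal $\gamma\in[\kappa,\lambda)$. We argue by induction on $\gamma$. If $\gamma$ is a limit cardinal, then $j(\gamma)$ is a limit cardinal above $2^\kappa$, so it is closed under $e$ by (\ref{eq:SCH}). Its cofinality $j(\cof(\gamma))$ is different from $\kappa$, so $e$ fixes it. If $\gamma=\nu^+$, then $e(j(\gamma))=(j(\nu)^+)^{M'}\leq j(\gamma)$.
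\end{proof}

Our argument needs cardinals well above $\beta$ to be correct in order to place $j\restriction\beta$ in $M$, and we have not tried to optimize this.

\begin{question}
Suppose $j\colon V\to M$ is cardinal preserving up to $\kappa_2$. Is $\crit(j)$ almost huge?
\end{question}

\section{Elementary extensions in $\bL(I)$}\label{sec:haertig}

The logic $\bL(I)$ extends first-order logic by the H\"artig quantifier, where $Ixy\,\varphi(x)\,\psi(y)$ says that $\varphi$ and $\psi$ define sets of equal cardinality. Lindstr\"om \cite{Lin} observed that this can be used to enforce well-foundedness. Gitman and Osinski \cite{GO} related the existence of arbitrarily large $\bL(I)$-elementary extensions to cardinal correct extendibility. Theorem \ref{thm:main} shows that a proper extension of the \emph{same} size takes us to the rank-into-rank level.

\begin{corollary}
The following are equivalent:
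\begin{enumerate}
\item[(1)] I3.
\item[(2)] There is a cardinal $\lambda=\beth_\lambda$ such that $(V_\lambda,\in)$ has a proper $\bL(I)$-elementary extension of cardinality $\lambda$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $j\colon V_\lambda\to V_\lambda$ witness I3. Then $\lambda=\beth_\lambda$ and $V_\lambda$ satisfies ZFC, so a definable subset of $V_\lambda$ is either an element of $V_\lambda$ or has size $\lambda$. Hence every formula of $\bL(I)$ is equivalent over $V_\lambda$ to a first-order formula. So $j$ is $\bL(I)$-elementary. It is not surjective, which gives (2).

Conversely, let $(M,E)$ be an extension as in (2). The structure $V_\lambda$ satisfies the $\bL(I)$-sentence
\[
\forall\alpha\,\forall\beta\,\big(\beta\text{ is a cardinal}\wedge\alpha\in\beta\rightarrow\neg Ixy\,(x\in\alpha)\,(y\in\beta)\big),
\]
so $M$ does too. In particular, the cardinals of $M$ are well-ordered. Since $M$ also thinks that $\aleph_\alpha$ exists for every $\alpha$ and that every set has a rank, $E$ is well-founded. After collapsing, we have an elementary embedding $j\colon V_\lambda\to M$ which is not surjective, where $M$ is transitive. By the displayed sentence, $M$ is cardinal correct. Its height is a limit of cardinals and has size $\lambda$, so it equals $\lambda$.

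Thus $M\subseteq V_\lambda$, and $j$ is not the identity, so it has a critical point. Let $\lambda'=\kappa_\omega(j)\leq\lambda$. If $\lambda'=\lambda$, then $j$ witnesses I3 by Theorem \ref{thm:main}. If $\lambda'<\lambda$, then the critical sequence belongs to $V_\lambda$, so $j(\lambda')=\lambda'$, and Theorem \ref{thm:main} applies to $j\restriction V_{\lambda'}\colon V_{\lambda'}\to j(V_{\lambda'})$.
\end{proof}

\end{document}
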